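\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=blue]{hyperref}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmm}{Theorem}
\newtheorem{corr}[thmm]{Corollary}
\newtheorem{conjj}[thmm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bA}{\mathbf A}
\newcommand{\calC}{\mathcal C}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Pbar}{\overline{\PMap_c(S)}}

\begin{document}

\title{Torsion and vanishing in the homology of big mapping class groups}
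\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an orientable surface of infinite type. If $S$ has finitely many ends and $n\geq 2$ of them are non-planar, then the abelianization of its pure mapping class group is $\Z^{n-1}$. For every other $S$, the integral homology of the pure mapping class group has $(\Z/2)^{\N}$ as a direct summand in each positive degree. We prove a similar dichotomy for the full mapping class group of a surface of finite genus with countably many ends. This answers three questions of Palmer and Wu. The vanishing comes from an infinite product of homeomorphisms whose factors are ordered by a dense orbit of an irrational rotation.
\end{abstract}

\maketitle

\setcounter{section}{1}
\section*{Introduction}

The mapping class group of a closed surface of genus at least three is perfect \cite{Powell}, but for surfaces of infinite type the first homology can be enormous, see \cite{APV, Domat, MT, PW}. Write $\Map(S)$ for the mapping class group of such a surface, $\PMap(S)$ for the subgroup fixing every end, and $\Pbar$ for the closure of the compactly supported classes. Aramayona, Patel and Vlamis showed that $\PMap(S)/\Pbar$ is a direct product of copies of $\Z$ \cite{APV}. Domat, with Dickmann in the one-ended case, found a rational vector space of dimension continuum in $H_1\bigl(\Pbar\bigr)$ \cite{Domat}. Malestein and Tao obtained uncountable abelianizations for certain full mapping class groups \cite{MT}, and Palmer and Wu extended uncountability to all positive degrees \cite{PW}.

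These constructions give classes of infinite order. Domat asked whether $H_1\bigl(\Pbar\bigr)$ can have torsion, and Palmer and Wu pointed out an element of order ten in genus two, inherited from a subsurface of finite type. They then asked the following \cite[Questions 0.11, 0.12 and 0.6]{PW}.
\begin{enumerate}[(1)]
\item Does $H_1\bigl(\Pbar\bigr)$ or $H_1\bigl(\PMap(S)\bigr)$ contain torsion that is not supported on a subsurface of finite type?
\item Does either group contain an uncountable torsion subgroup?
\item If $S$ has countably many ends, is the homology of $\Map(S)$ uncountable in all positive degrees?
\end{enumerate}
They also left open whether $H_1\bigl(\PMap(S)\bigr)$ is uncountable when the number of non-planar ends is finite and at least two \cite[Remark 0.1]{PW}.

\begin{thmm}[\ref{thm:finite ends}, \ref{thm:pure}]\label{intro:dichotomy}
Let $S$ be a surface of infinite type.
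\begin{enumerate}[(i)]
\item If $S$ has finitely many ends and $n\geq2$ of them are non-planar, then $H_1\bigl(\PMap(S)\bigr)\cong\Z^{n-1}$.
\item Otherwise $(\Z/2)^{\N}$ is a direct summand of $H_d\bigl(\PMap(S)\bigr)$ for every $d\geq1$.
\end{enumerate}
\end{thmm}

For the closure of the compactly supported classes there are no exceptional surfaces.

\begin{thmm}[\ref{thm:closure}]\label{intro:closure}
For every surface $S$ of infinite type and every $d\geq 1$, the group $(\Z/2)^{\N}$ is a direct summand of $H_d\bigl(\Pbar\bigr)$.
\end{thmm}

Only countably many mapping classes are supported on subsurfaces of finite type, so these theorems answer (1) and (2) affirmatively. They also decide when the cotorsion summand in the following splitting vanishes.

\begin{corr}[\ref{cor:splitting}]\label{intro:splitting}
If $S$ has infinite type and genus at least three, then $H_1\bigl(\PMap(S)\bigr)\cong\Z^\lambda\oplus K$, where $\Z^\lambda$ is a countable direct product and $K$ is cotorsion. The group $K$ is trivial in case (i) of Theorem \ref{intro:dichotomy}, and has $(\Z/2)^\N$ as a direct summand in case (ii).
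\end{corr}

We do not determine $K$ up to isomorphism. Our torsion comes from non-orientable surface groups, and we know of no other source.

\begin{conjj}
Every torsion element of the group $K$ in Corollary \ref{intro:splitting} has order at most two.
\end{conjj}

The idea behind Theorem \ref{intro:dichotomy}(i) is taken from Conner, Herfort, Kent and Pave\v{s}i\'c \cite{CHKP}. To study the closure of the commutator subgroup in the fundamental group of a Peano continuum, they multiply infinitely many small loops placed along a dense subset of an interval, and they keep track of the product modulo commutators. We do this with homeomorphisms. The classical swindle, which goes back to Anderson \cite{Anderson}, writes $f$ as a commutator by means of the product $f\cdot hfh^{-1}\cdot h^2fh^{-2}\cdots$. This product need not converge when the supports of the factors overlap. In Section \ref{Sec:Main Construction} we put the factor $h^pfh^{-p}$ at the point $p\sqrt2 \bmod 1$ of the unit interval instead. The resulting dense product converges for a large class of $f$. Conjugation by $h$ now exchanges two subintervals, and this costs a single commutator.

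The torsion is carried by infinite products of elements with disjoint supports, as in \cite{Domat}. Kharlampovich and Myasnikov discovered that an element of a free group can have large commutator length while its square has bounded commutator length \cite{KM01}. Real-valued quasimorphisms cannot detect this. In Section \ref{Sec:words} we replace them by functions with values in a free group, in the spirit of \cite{FK, HS}. These are built from the projection machinery of Bestvina, Bromberg, Fujiwara and Sisto \cite{BBF, BBFS}, which Domat \cite{Domat} and Horbez, Qing and Rafi \cite{HQR} applied to surfaces of infinite type.

The two constructions together show that the answer to (3) is negative. For instance, the mapping class group of the ladder surface has abelianization $(\Z/2)^2$, see Corollary \ref{cor:ladder}. In finite genus we identify all of the counterexamples.

\begin{thmm}[\ref{thm:countable ends}]
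Let $S$ be a surface of finite genus whose space of ends is countably infinite, with exactly $n$ points of maximal Cantor--Bendixson rank $\alpha$. If $\alpha$ is a successor ordinal and $n\geq2$, then $H_1\bigl(\Map(S)\bigr)$ is countable. Otherwise $(\Z/2)^\N$ is a direct summand of $H_d\bigl(\Map(S)\bigr)$ for every $d\geq1$.
\end{thmm}

\noindent For successor $\alpha$ and $n=1$, these groups were shown to be uncountable in \cite[Theorem B]{PW}.

\section{Definitions and notations.}

\subsection*{Notational conventions.} Surfaces are connected, orientable, second countable and without boundary. Subsurfaces are closed subsets with compact boundary. Homeomorphisms preserve orientation and are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$. A homeomorphism is \emph{supported} in a set if it is the identity outside the interior of that set. Homology has integer coefficients unless we say otherwise. The kernel of $\Gamma\to H_1(\Gamma;\Ftwo)$ consists of the products of squares in $\Gamma$, since a commutator is a product of three squares. We let $F$ be the free group on two letters $\sigma,\tau$.

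We use the following standard facts.
\begin{enumerate}[(S1)]
\item\label{classification} Two surfaces or subsurfaces with the same genus and the same number of boundary curves are homeomorphic if there is a homeomorphism between their end spaces that matches the non-planar ends, and any such homeomorphism of end spaces is realized \cite{Richards}. A nonempty countable compact Hausdorff space is determined by its maximal Cantor--Bendixson rank and the number of points of that rank \cite{MS}.
\item\label{perfect} The pure mapping class group of a surface of finite type and genus at least three, possibly with boundary, is perfect \cite[Section 5.1]{FM}.
\item\label{semidirect} The group $\PMap(S)$ is Polish and is a semidirect product $\Pbar\rtimes\Z^\lambda$, where $\Z^\lambda$ is a direct product of countably many copies of $\Z$ \cite{APV}. If $S$ has at most one non-planar end, then $\PMap(S)=\Pbar$ \cite[Theorem 4]{PV}.
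\item\label{birman} If $S$ has infinite type and $*\in S$, then the forgetful homomorphism $\Map(S,*)\to\Map(S)$ is onto and its kernel is countable. This is the Birman exact sequence, see the appendix of \cite{Domat}. We regard $\Map(S,*)$ as a subgroup of $\Map(S\setminus\{*\})$.
\end{enumerate}

\begin{defn}
A \emph{ray} at an end $e$ of $S$ is a neighborhood $R=B_1\cup B_2\cup\cdots$ of $e$, bounded by a curve $c_0$, where the \emph{block} $B_p$ is a connected subsurface bounded by two curves $c_{p-1}$ and $c_p$, the blocks meet only along these curves, and the $c_p$ converge to $e$. We use two kinds of rays.
\begin{itemize}
\item In a \emph{handle ray}, each block is compact of genus one. The \emph{mass} of a subsurface is then its genus.
\item In a \emph{planar ray of rank $\beta$}, each block is planar and has countably many ends, exactly one of which has the maximal rank $\beta$. The \emph{mass} of a subsurface is then the number of its ends of rank $\beta$.
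\end{itemize}
We write $R[a,b]=B_{a+1}\cup\cdots\cup B_b$, and define $R[a,\infty)$ in the same way. A \emph{shift} for $R$ is a homeomorphism $h$ of $S$ with $h(B_p)=B_{p+1}$ and $h(c_{p-1})=c_p$ for all $p\geq1$.
\end{defn}

An isolated non-planar end has a handle ray. If $S$ has a second non-planar end, then this ray has a shift that fixes every end. Indeed, by (S\ref{classification}) the surface $\overline{S\setminus R}$ is homeomorphic to $\overline{S\setminus R}\cup B_1$ by a map that fixes the ends.

\begin{defn}
A \emph{cross curve} of $R$ is a simple closed curve in the interior of $R$ that separates $c_0$ from $e$. Its \emph{height} $\hgt(c)$ is the mass of the region between $c_0$ and $c$. If $f$ is a homeomorphism that fixes $e$, its \emph{flux} is
\[\fl_e(f)=\hgt\bigl(f(c)\bigr)-\hgt(c),\]
where $c$ is any cross curve for which $f(c)$ is also a cross curve.
\end{defn}

All cross curves close enough to $e$ qualify. The choice of $c$ does not matter, because $f$ preserves the mass between $c$ and any cross curve beyond it. Hence $\fl_e$ is a continuous homomorphism from the stabilizer of $e$ in $\Map(S)$ to $\Z$, and it vanishes on $\Pbar$.

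\section{Main Construction}\label{Sec:Main Construction}

Throughout this section $R$ is a ray of either kind and $h$ is a shift for $R$.

\begin{defn}
A homeomorphism $f$ of $S$ is \emph{sparse in $R$} if it is supported in $\bigcup_i R[a_i,b_i]$ for some integers $0\leq a_1<b_1<a_2<b_2<\cdots$ with $a_{i+1}>5b_i^2$ for all $i$.
\end{defn}

There is no restriction on the lengths $b_i-a_i$, so in general no power of $h$ moves the support of $f$ off itself.

\subsection{Ordering the factors}

Let $\eta=\sqrt2-1$. For an integer $p\geq0$, let $\langle p\rangle\in[0,1)$ be the fractional part of $p\eta$. If $q\geq1$ and $k$ is the integer nearest to $q\sqrt2$, then $|q\sqrt2-k|\geq 1/(q\sqrt2+k)\geq1/(4q)$. Therefore
\begin{equation}\label{eq:gap}
\bigl|\langle p\rangle-\langle p'\rangle\bigr|\geq\frac1{4|p-p'|}\qquad\text{for } p\neq p'.
\end{equation}

Fix a homeomorphism $f$ that is sparse in $R$, and let $f_p=h^pfh^{-p}$. Then $f_p$ is supported in $\bigcup_iR[a_i+p,b_i+p]$ and preserves each piece of this union. For a finite set $P$ of nonnegative integers, let $g_P$ be the product of the $f_p$ with $p\in P$, written from left to right in increasing order of $\langle p\rangle$.

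\subsection{Constructing the product}

\begin{lem}\label{lem:bounded}
Let $x\in R[0,b_i]$ and let $P$ be finite. When the factors of $g_P$, or of $g_P^{-1}$, are applied to $x$ one at a time, the point never leaves $R[0,5b_i^2]$.
\end{lem}

\begin{proof}
Write $b=b_i$. Let $p_1,p_2,\dots$ be the indices of the factors that actually move the point, in the order in which they act, and let $x=x_0,x_1,x_2,\dots$ be its successive positions. The sequence $\langle p_s\rangle$ is strictly monotone. For each $s$ there is an index $i_s$ such that $x_{s-1}$ and $x_s$ both lie in $R[a_{i_s}+p_s,b_{i_s}+p_s]$.

Suppose that $x_0,\dots,x_{t-1}$ lie in $R[0,5b^2]$. Since $a_{i+1}>5b^2$, we have $i_s\leq i$ for all $s\leq t$, so $x_{s-1},x_s\in R[p_s,p_s+b]$. It follows that $p_1\leq b$ and that $|p_s-p_{s+1}|\leq b$ for $s<t$. By \eqref{eq:gap}, consecutive terms of $\langle p_1\rangle,\dots,\langle p_t\rangle$ differ by at least $1/(4b)$. These terms are monotone and lie in $[0,1)$, so $t\leq4b$. Hence $p_t+b\leq(t+1)b\leq5b^2$, and $x_t\in R[0,5b^2]$. The lemma follows by induction on $t$.
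\end{proof}

Now let $P$ be any set of nonnegative integers. If $p>5b_i^2$, then $f_p$ is the identity on $R[0,5b_i^2]$. By Lemma \ref{lem:bounded}, the restrictions of $g_{P\cap[0,m]}$ and of its inverse to $R[0,b_i]$ are therefore independent of $m$ once $m\geq5b_i^2$, and they take values in $R[0,b_{i+1}]$. Thus
\[g_P=\lim_{m\to\infty}g_{P\cap[0,m]}\]
is a homeomorphism of $S$ supported in $R$. For the same reason, finite products of these approximations, their inverses and $h^{\pm1}$ are eventually constant on each $R[0,b_i]$ and outside $R$. So identities among the finite products pass to the limit.

\subsection{The commutator identity}

\begin{thm}\label{thm:sparse}
If $f$ is sparse in $R$ and $h$ is a shift for $R$, then there are homeomorphisms $U$ and $V$ supported in $R$ such that $f=[UV,hU^{-1}]$.
\end{thm}

\begin{proof}
Let $I=\{p\geq0:\langle p\rangle<1-\eta\}$ and $J=\{p\geq0:\langle p\rangle>1-\eta\}$. These sets partition the nonnegative integers. Put $U=g_I$ and $V=g_J$, so that the product of all the $f_p$ is $UV$.

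The map $p\mapsto p+1$ preserves the order of the numbers $\langle p\rangle$ on each of $I$ and $J$. Moreover
\[I+1=\{p\geq1:\langle p\rangle\geq\eta\}\qquad\text{and}\qquad J+1=\{p\geq1:\langle p\rangle<\eta\}.\]
Since $\langle0\rangle=0$ and $f_0=f$, we get for every $m$
\[g_{I\cap[0,m+1]}\,g_{J\cap[0,m+1]}=f\cdot h\,g_{J\cap[0,m]}\,h^{-1}\cdot h\,g_{I\cap[0,m]}\,h^{-1}.\]
In the limit, $UV=f\,hVUh^{-1}$. Hence $f=UV\,hU^{-1}V^{-1}h^{-1}=[UV,hU^{-1}]$.
\end{proof}

\section{Finitely generated abelianizations}

The next lemma is a form of the usual fragmentation along an exhaustion, compare \cite{PV}.

\begin{lem}\label{lem:fragment}
Let $R_1,\dots,R_n$ be disjoint rays at the ends $e_1,\dots,e_n$. Suppose that a homeomorphism $f$ fixes each $e_j$ and has flux zero there. Then $f$ is a product of $3n$ homeomorphisms, each sparse in one of the rays, and one homeomorphism supported in
\[\Sigma_m=\overline{S\setminus\textstyle\bigcup_jR_j[m,\infty)}\]
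for some $m\geq3$.
\end{lem}

\begin{proof}
Choose integers $3\leq a_i<m_i<b_i$ inductively so that $a_{i+1}>5b_i^2$ and so that, in each ray $R$, the curve $f(c_{m_i})$ is a cross curve in the interior of $R[a_i,b_i]$. This is possible because $f(c_m)$ converges to the end of the ray as $m\to\infty$.

The curves $c_{m_i}$ and $f(c_{m_i})$ both have height $m_i$. So each of them cuts $R[a_i,b_i]$ into two pieces, of the positive masses $m_i-a_i$ and $b_i-m_i$. By (S\ref{classification}) there is a homeomorphism supported in $R[a_i,b_i]$ that agrees with $f$ on $c_{m_i}$. For each ray, the product of these homeomorphisms over all $i$ is sparse. Let $u$ be the product of the resulting $n$ sparse homeomorphisms.

The map $u^{-1}f$ fixes every $e_j$ and fixes every curve $c_{m_i}$ pointwise. It is therefore a product of homeomorphisms supported in $\Sigma_{m_1}$ and in the regions $R_j[m_i,m_{i+1}]$. Since $m_{i+2}>5m_{i+1}^2$, in each ray the factors with even $i$ multiply to a sparse homeomorphism, and so do those with odd $i$.
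\end{proof}

\begin{thm}\label{thm:finite ends}
Suppose that $S$ has finitely many ends and that $n\geq2$ of them are non-planar. Then the commutator subgroup of $\PMap(S)$ is $\Pbar$, and $H_1\bigl(\PMap(S)\bigr)\cong\Z^{n-1}$.
\end{thm}

\begin{proof}
Choose disjoint handle rays at the non-planar ends $e_1,\dots,e_n$, and consider
\[\fl=(\fl_{e_1},\dots,\fl_{e_n})\colon\PMap(S)\to\Z^n.\]
The coordinates of $\fl(f)$ add up to zero, because $f(\Sigma_m)$ and $\Sigma_m$ have the same genus. A handle shift from $e_j$ to $e_k$ \cite{PV} has flux $-1$ at $e_j$, flux $1$ at $e_k$, and flux zero elsewhere. So the image of $\fl$ is isomorphic to $\Z^{n-1}$.

Let $\fl(f)=0$ and factor $f$ by Lemma \ref{lem:fragment}. A homeomorphism supported in a handle ray fixes every end, and each ray has a shift that fixes every end. By Theorem \ref{thm:sparse}, each sparse factor is a commutator in $\PMap(S)$. The remaining factor fixes every end and is supported in $\Sigma_m$, which has finite type and genus at least three. It is a product of commutators by (S\ref{perfect}). Thus $\ker\fl$ is the commutator subgroup. Finally $\Pbar\leq\ker\fl$, and $\Pbar$ contains the commutator subgroup by (S\ref{semidirect}).
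\end{proof}

The \emph{ladder surface} is the surface with exactly two ends, both non-planar.

\begin{cor}\label{cor:ladder}
If $S$ is the ladder surface, then $H_1\bigl(\Map(S)\bigr)\cong(\Z/2)^2$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:finite ends}, the groups $\Map(S)$ and $\Map(S)/\ker\fl$ have the same abelianization. The second group contains $\PMap(S)/\ker\fl\cong\Z$ with index two, and exchanging the two ends acts on this subgroup by inversion. So it is infinite dihedral.
\end{proof}

\section{Reading words from subsurface projections}\label{Sec:words}

\begin{defn}
A \emph{window} is a pair $Y\subset Y^+$ of compact connected subsurfaces with the following properties. The subsurface $Y$ is a sphere with five holes or a surface of genus two with two holes. Its boundary curves are essential and pairwise non-isotopic in $S$. Some curve in $Y^+$ has positive geometric intersection number with $\partial Y$. The window is \emph{nondisplaceable} by $\Gamma\leq\Map(S)$ if $g(Y)\cap Y\neq\emptyset$ for every homeomorphism $g$ that represents an element of $\Gamma$.
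\end{defn}

This section proves the following theorem. It matters that the constant in (i) does not depend on the window.

\begin{thm}\label{thm:reading}
Let $\PMap_c(S)\leq\Gamma\leq\Map(S)$, and let $Y\subset Y^+$ be a window that is nondisplaceable by $\Gamma$. Then there are a homomorphism $\rho$ from $F$ to the group of homeomorphisms supported in $Y^+$ and a function $Q\colon\Gamma\to F$ such that
\begin{enumerate}[(i)]
\item $Q(g)Q(g')Q(gg')^{-1}$ is conjugate to a word of length at most six, for all $g,g'\in\Gamma$;
\item $Q\bigl(\rho(x)r\bigr)=x$ for every $x\in F$ and every $r\in\Gamma$ that preserves the isotopy class of $Y$.
\end{enumerate}
\end{thm}

\subsection{Projections}

Let $\bY$ be the $\Gamma$-orbit of the isotopy class of $Y$, and let $\Gamma_Y$ be the stabilizer of $Y$. Distinct members $W,X$ of $\bY$ cannot be made disjoint. They cannot be nested either, since they are homeomorphic. So $\partial X$ has a nonempty subsurface projection $\pi_W(X)$ to the curve graph $\calC(W)$. For $X,Z\neq W$, put $d_W(X,Z)=\diam\bigl(\pi_W(X)\cup\pi_W(Z)\bigr)$. These numbers are $\Gamma$-invariant, symmetric in $X$ and $Z$, and satisfy the triangle inequality. There is a constant $\xi>0$ for which the \emph{projection axioms} hold.
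\begin{enumerate}
\item[(P0)] $d_W(X,X)\leq\xi$.
\item[(P1)] If $d_W(X,Z)>\xi$, then $d_X(W,Z)\leq\xi$ and $d_Z(W,X)\leq\xi$.
\item[(P2)] For fixed $X$ and $Z$, only finitely many $W$ have $d_W(X,Z)>\xi$.
\end{enumerate}
These go back to \cite{MM, Behrstock}. See \cite[Section 5]{BBF} for surfaces of finite type, and \cite[Section 3]{Domat} or \cite[Section 2]{HQR} for pairwise overlapping finite-type subsurfaces of an arbitrary surface.

We need exact equalities between projections, and we obtain them as in \cite[Section 4]{BBFS}. We include a proof of the form that we use.

\begin{lem}\label{lem:classes}
There are equivalence relations $\sim_W$ on the sets $\bY\setminus\{W\}$, forming a $\Gamma$-equivariant family, such that
\begin{enumerate}[(a)]
\item if $d_B(A,W)>4\xi$, then $A\sim_WB$;
\item if $A\sim_WB$, then $d_W(A,B)\leq2\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $W$. For distinct $A,B\neq W$, write $A\to B$ if there is a \emph{witness} $X\notin\{B,W\}$ such that $d_B(X,W)>4\xi$ and either $X=A$, or else
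\[X\neq A,\qquad d_A(X,W)>2\xi\qquad\text{and}\qquad d_A(B,W)\leq\xi.\]
Let $\sim_W$ be the equivalence relation generated by the arrows. Then (a) is immediate.

Suppose that $A\to B$ with witness $X$. If $X\neq A$, then $d_A(X,B)>\xi$. So $d_B(X,A)\leq\xi$ in either case, by (P0) or (P1). The triangle inequality and (P1) now give
\begin{equation}\label{eq:arrow}
d_B(A,W)>3\xi\qquad\text{and}\qquad d_A(B,W)\leq\xi.
\end{equation}

We claim that if also $A\to B'$ with $B'\neq B$, then $B$ and $B'$ are joined by an arrow. By (P1) and symmetry we may assume that $d_{B'}(B,W)\leq\xi$. We show that $X$ is a witness for $B'\to B$. This is clear if $X=B'$. Otherwise $d_{B'}(X,A)\leq\xi$. For $X=A$ this is (P0), and for $X\neq A$ it follows from (P1), because $d_A(X,B')\geq d_A(X,W)-d_A(B',W)>\xi$. Hence $d_{B'}(X,W)>2\xi$ by \eqref{eq:arrow} applied to $A\to B'$. This proves the claim.

By the claim, a shortest chain of arrows between two equivalent elements has the form $A\to\cdots\to C\leftarrow\cdots\leftarrow B$. So for (b) it suffices to show that $d_W(A_0,A_k)\leq\xi$ for a chain $A_0\to\cdots\to A_k$ of distinct elements. By (P1) this follows from $d_{A_k}(A_0,W)>2\xi$, which we prove by induction on $k\geq 1$. The case $k=1$ is \eqref{eq:arrow}. If it holds for $k-1$, then $d_{A_{k-1}}(A_0,A_k)>\xi$ by \eqref{eq:arrow}. So $d_{A_k}(A_0,A_{k-1})\leq\xi$, and another use of \eqref{eq:arrow} gives $d_{A_k}(A_0,W)>2\xi$.
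\end{proof}

\subsection{Signed projections}

Fix a vertex $o$ of $\calC(Y)$. The counting construction of Bestvina and Fujiwara \cite{BF} gives a nonzero homogeneous quasimorphism $\mu$ on the group of isotopy classes of homeomorphisms of $Y$, with $|\mu(\gamma)|\leq d(o,\gamma o)$ for all $\gamma$. We pull $\mu$ back to $\Gamma_Y$. The homeomorphisms supported in $Y$ represent a subgroup of finite index in the first group. So one of them, say $\phi$, has $\mu(\phi)>0$, and the orbit $\Gamma_Y\, o$ is $r_0$-dense in $\calC(Y)$ for some $r_0$.

\begin{lem}\label{lem:signed}
There are a constant $\theta>0$ and $\Gamma$-invariant real numbers $t_W(X,Z)$, defined for $W\in\bY$ and $X,Z\in\bY\setminus\{W\}$, with the following properties. Here $X\equiv_WV$ means that $t_W(X,Z)=t_W(V,Z)$ for all $Z\neq W$.
\begin{enumerate}
\item[(T1)] $t_W(Z,X)=-t_W(X,Z)$, and $|t_W(X,V)+t_W(V,Z)-t_W(X,Z)|\leq\theta$.
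\item[(T2)] If $|t_V(X,W)|>\theta$, then $X\neq W$, $X\equiv_WV$ and $W\equiv_XV$.
\item[(T3)] For fixed $X$ and $Z$, only finitely many $W$ have $|t_W(X,Z)|>\theta$.
\item[(T4)] $|t_Y(X,\gamma X)-\mu(\gamma)|\leq\theta$ for all $\gamma\in\Gamma_Y$ and $X\neq Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma_W(X)$ be the set of $\gamma\in\Gamma$ such that $\gamma Y=W$ and $\gamma o$ is within $r_0$ of $\pi_W(X')$ for some $X'\sim_WX$. This set is nonempty. If $\gamma\in\Gamma_W(X)$ and $\gamma'\in\Gamma_W(Z)$, then $\gamma^{-1}\gamma'\in\Gamma_Y$, and Lemma \ref{lem:classes}(b) gives
\begin{equation}\label{eq:lipschitz}
|\mu(\gamma^{-1}\gamma')|\leq d_W(X,Z)+4\xi+2r_0.
\end{equation}
For $X=Z$ the right side is at most $5\xi+2r_0$. Since $\mu$ is a quasimorphism, it follows for all $X$ and $Z$ that the numbers $\mu(\gamma^{-1}\gamma')$ lie in an interval of uniformly bounded length. Let $t_W(X,Z)$ be the midpoint of the smallest closed interval that contains them.

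Invariance is clear. For large $\theta$, property (T1) holds because $\mu$ is a quasimorphism with $\mu(\gamma^{-1})=-\mu(\gamma)$. In particular $t_W(X,X)=0$. If $\theta\geq8\xi+2r_0$ and $|t_V(X,W)|>\theta$, then $d_V(X,W)>4\xi$ by \eqref{eq:lipschitz}. Thus $X\sim_WV$ and $\Gamma_W(X)=\Gamma_W(V)$, and likewise with $X$ and $W$ exchanged. This is (T2). Property (T3) follows from \eqref{eq:lipschitz} and (P2). Finally, $\Gamma_Y(\gamma X)=\gamma\,\Gamma_Y(X)$ for $\gamma\in\Gamma_Y$, and $\mu$ is invariant under conjugation. So $\mu(\gamma)$ is one of the numbers used to define $t_Y(X,\gamma X)$, which gives (T4).
\end{proof}

\subsection{The words}

For $X,Z\in\bY$, let $\bY(X,Z)$ be the finite set of $W\neq X,Z$ with $|t_W(X,Z)|>3\theta$. For distinct $W,W'$ in this set, write $W<W'$ if $|t_W(X,W')|>\theta$.

\begin{lem}\label{lem:order}
The relation $<$ is a total order, and exchanging $X$ and $Z$ reverses it. If $W<W'$, then $X\equiv_{W'}W$ and $Z\equiv_WW'$.
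\end{lem}

\begin{proof}
Let $W<W'$. Then $X\equiv_{W'}W$ by (T2). So $|t_{W'}(W,Z)|=|t_{W'}(X,Z)|>\theta$. This shows that $W'$ precedes $W$ in $\bY(Z,X)$, and (T2) gives $Z\equiv_WW'$. Also $t_{W'}(X,W)=0$, so $W'\not<W$.

If $W\not<W'$, then $|t_W(W',Z)|>\theta$ by (T1). Hence $Z\equiv_{W'}W$ and $|t_{W'}(X,W)|=|t_{W'}(X,Z)|>\theta$, that is, $W'<W$.

Finally let $W<W'<W''$. Then $t_{W'}(W,W'')=t_{W'}(X,Z)$, so $W\equiv_{W''}W'\equiv_{W''}X$. Thus $t_{W''}(X,W)=0$, and $W<W''$.
\end{proof}

Let $L>3\theta$ be a constant, to be chosen below. Define $\ell\colon\mathbb R\to F$ by
\[\ell(t)=\begin{cases}1,&\text{if }|t|\leq L,\\ \sigma^{\operatorname{sgn}t},&\text{if }L<|t|\leq3L,\\ \tau^{\operatorname{sgn}t},&\text{if }|t|>3L,\end{cases}\]
and let $q(X,Z)$ be the product of the elements $\ell\bigl(t_W(X,Z)\bigr)$ over $W\in\bY(X,Z)$, in increasing order. Then $q$ is $\Gamma$-invariant, $q(X,X)=1$, and $q(Z,X)=q(X,Z)^{-1}$.

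\begin{lem}\label{lem:tripod}
For all $X,Z,V\in\bY$, the element $q(X,Z)\,q(Z,V)\,q(V,X)$ is conjugate to a word of length at most six.
\end{lem}

\begin{proof}
We may assume that $X,Z,V$ are distinct. Let $\bA_X$ be the set of $W\notin\{X,Z,V\}$ such that $Z\equiv_WV$ and $|t_W(X,Z)|>3\theta$. This set lies in both $\bY(X,Z)$ and $\bY(X,V)$, and it receives the same order and the same letters from both. Let $u_X$ be the word that it spells. Define $\bA_Z,\bA_V,u_Z,u_V$ symmetrically.

Call $W\in\bY(X,Z)$ \emph{early} if $W=V$ or $|t_W(X,V)|>\theta$. Call it \emph{late} if $W=V$ or $|t_W(V,Z)|>\theta$. By (T1), every member is early or late. Members of $\bA_X$ are early and not late.

We claim that if $W<W'$ and $W'$ is early, then $W\in\bA_X$. If $W'=V$, this is Lemma \ref{lem:order}. Otherwise $|t_{W'}(W,V)|=|t_{W'}(X,V)|>\theta$. So $W\neq V$ and $V\equiv_WW'\equiv_WZ$, as claimed.

It follows that $\bA_X$ is an initial segment of $\bY(X,Z)$, and that at most one early member lies outside it. By symmetry, $\bA_Z$ is a final segment, disjoint from $\bA_X$, and at most one late member lies outside it. Hence $q(X,Z)=u_X\,w\,u_Z^{-1}$ for a word $w$ of length at most two. Multiplying the three expressions of this form proves the lemma.
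\end{proof}

\begin{lem}\label{lem:chain}
Let $W_0,\dots,W_{k+1}\in\bY$ have consecutive terms distinct, and suppose that $|t_{W_j}(W_{j-1},W_{j+1})|>3\theta$ for $1\leq j\leq k$. Then the $W_j$ are distinct, and
\[t_{W_j}(W_i,W_l)=t_{W_j}(W_{j-1},W_{j+1})\qquad\text{for } i<j<l.\]
For every other $W\in\bY$, there is a $j$ with $t_W(W_0,W_{k+1})=t_W(W_j,W_{j+1})$.
\end{lem}

\begin{proof}
Fix $i$. By (T2) and induction on $j>i$, we have $W_i\neq W_j$ and $W_i\equiv_{W_j}W_{j-1}$. The same holds in the other direction, which proves the first statement.

Let $W$ be different from all the $W_j$. For $1\leq j\leq k$, property (T1) shows that $|t_{W_j}(W_0,W)|>\theta$ or $|t_{W_j}(W,W_{k+1})|>\theta$. So $W_j\equiv_WW_0$ or $W_j\equiv_WW_{k+1}$. If $j\leq k$ is the largest index with $W_j\equiv_WW_0$, then $W_{j+1}\equiv_WW_{k+1}$, and this $j$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reading}]
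Put $Q(g)=q(Y,gY)$. For any choice of $L$, statement (i) is Lemma \ref{lem:tripod} applied to $Y$, $gY$ and $gg'Y$.

Replace $\phi$ by a power so that $m=\mu(\phi)>4\theta$. Let $\delta$ be the Dehn twist about a curve in $Y^+$ that has positive intersection number with $\partial Y$. Then $Y'=\delta Y\neq Y$, and $\psi=\delta\phi\delta^{-1}$ preserves $Y'$. By (T3), the number $C=\sup_W|t_W(Y,Y')|$ is finite. Choose an integer $N$ such that $L=Nm$ exceeds both $C$ and $4m+\theta$. Define
\[\rho(\sigma)=\psi\,\phi^{2N}\psi^{-2},\qquad\rho(\tau)=\psi^3\phi^{4N}\psi^{-4}.\]

Since $Q(gr)=Q(g)$ for $r\in\Gamma_Y$, it remains to show that $Q(\rho(x))=x$ for a nonempty reduced word $x$. Collecting powers of $\psi$ gives $\rho(x)=g_1g_2\cdots g_k$ with $k$ odd. The factors of even index are the powers $\phi^{\pm2N}$ and $\phi^{\pm4N}$ that correspond to the letters of $x$. The factors of odd index are powers $\psi^n$ with $1\leq|n|\leq4$, because $x$ is reduced.

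Let $Y_j=Y$ for even $j$ and $Y_j=Y'$ for odd $j$, so that $g_jY_j=Y_j$. Put $W_0=Y$, and $W_j=g_1\cdots g_{j-1}Y_j$ for $1\leq j\leq k+1$. Then $W_{k+1}=\rho(x)Y$, and the triple $(W_{j-1},W_j,W_{j+1})$ is a translate of $(Y_{j-1},Y_j,g_jY_{j-1})$. By (T4), the number $t_{W_j}(W_{j-1},W_{j+1})$ is within $\theta$ of $m$ times the exponent in $g_j$. So Lemma \ref{lem:chain} applies.

It shows that $W_1<\cdots<W_k$ in $\bY(Y,\rho(x)Y)$. The $W_j$ of even index contribute the letters of $x$. Those of odd index contribute nothing, since $4m+\theta<L$. Every other $W$ has $|t_W(Y,\rho(x)Y)|\leq C<L$, because each pair $\{W_j,W_{j+1}\}$ is a translate of $\{Y,Y'\}$. Hence $Q(\rho(x))=x$.
\end{proof}

\section{Torsion subgroups and splittings}

We begin with the phenomenon of Kharlampovich and Myasnikov \cite{KM01}, stated for squares in place of commutators. We deduce it from the theorem that the fundamental group of a closed surface of Euler characteristic at most $-2$ has the same first-order theory as $F$ \cite{KM06, Sela}.

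\begin{lem}\label{lem:KM}
For every $k$ there are $y_1,\dots,y_4\in F$ such that $y_1^2y_2^2y_3^2y_4^2=1$ and $y_1y_2y_3y_4$ is not a product of $k$ squares.
\end{lem}

\begin{proof}
For fixed $k$ the assertion is a first-order sentence. It holds in the fundamental group $\langle y_1,\dots,y_4\mid y_1^2y_2^2y_3^2y_4^2\rangle$ of the connected sum of four projective planes, because $y_1y_2y_3y_4$ is nonzero in its mod $2$ homology. So it holds in $F$.
\end{proof}

For each $i\in\N$, fix an element $x_i=y_1y_2y_3y_4$ given by Lemma \ref{lem:KM} with $k=i$. For $I\subset\N$, let $x_I\in F^\N$ have coordinate $x_i$ for $i\in I$ and coordinate $1$ elsewhere. We regard the set $\mathcal P(\N)$ of subsets of $\N$ as an $\Ftwo$-vector space under symmetric difference.

The element $x_I$ is a product of four elements of $F^I$ whose squares multiply to $1$. Hence $2[x_I]=0$ in $H_1(F^I)$. Since $x_Ix_J=x_{I\triangle J}\,x_{I\cap J}^2$, for each $M\subset\N$ the map
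\begin{equation}\label{eq:hom}
\mathcal P(M)\to H_1(F^M),\qquad I\mapsto[x_I],
\end{equation}
is a homomorphism. In the same way each $x_i$ lies in $[F,F]$, because $H_1(F)$ is torsion-free.

\begin{defn}
A homomorphism $\rho\colon F^\N\to\Gamma$ is \emph{detecting} if the linear map $\mathcal P(\N)\to H_1(\Gamma;\Ftwo)$ given by $I\mapsto[\rho(x_I)]$ has countable kernel.
\end{defn}

The composition of a detecting homomorphism with an epimorphism that has countable kernel is again detecting.

\begin{lem}\label{lem:summand}
If there is a detecting homomorphism $\rho\colon F^\N\to\Gamma$, then $(\Z/2)^\N$ is a direct summand of $H_d(\Gamma)$ for every $d\geq1$.
\end{lem}

\begin{proof}
Partition $\N$ into infinite sets $M_1,\dots,M_d$, so that $\mathcal P(\N)=\bigoplus_j\mathcal P(M_j)$. The countable kernel projects to a countable subspace of each $\mathcal P(M_j)$. Let $T_j$ be a complement of that subspace. Each $T_j$ has dimension continuum, so $T_j\cong(\Z/2)^\N$, and $\bigoplus_jT_j$ embeds in $H_1(\Gamma;\Ftwo)$. Fix a nonzero $I_j\in T_j$ for each $j\geq2$. By \eqref{eq:hom}, the cross product defines a homomorphism
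\[\Phi\colon T_1\to H_d(\Gamma),\qquad\Phi(I)=\rho_*\bigl([x_I]\times[x_{I_2}]\times\cdots\times[x_{I_d}]\bigr).\]

Choose a linear map $\zeta_1\colon H_1(\Gamma;\Ftwo)\to T_1$ that is the identity on $T_1$ and vanishes on the other $T_j$. For $j\geq2$, choose a linear functional $\zeta_j$ that takes the value $1$ on $I_j$ and vanishes on every $T_l$ with $l\neq j$. The class $\Phi(I)$ is represented by a $d$-torus. So $\zeta_1\smile\cdots\smile\zeta_d\in H^d(\Gamma;T_1)$ evaluates on it to the determinant of the values of the $\zeta_j$ on the circle factors, which is $I$. Thus $\Phi$ has a left inverse.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $\Gamma_1\leq\Gamma_2\leq\cdots$ be subgroups of $\Map(S)$ that contain $\Pbar$, and let $\Gamma$ be their union. Let $Y_i\subset Y_i^+$ be windows such that the $Y_i^+$ are disjoint and form a locally finite family, and such that the $i$th window is nondisplaceable by $\Gamma_i$. Then there is a homomorphism $\rho\colon F^\N\to\Pbar$, with values supported in $\bigcup_iY_i^+$, that has the following property.

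If $I$ is infinite and $r\in\Gamma$ preserves every $Y_i$, then $\rho(x_I)\,r$ is not a product of squares in $\Gamma$. In particular, $\rho$ is detecting as a homomorphism to $\Gamma$.
\end{lem}

\begin{proof}
Let $\rho_i$ and $Q_i\colon\Gamma_i\to F$ be given by Theorem \ref{thm:reading} for the $i$th window. Put $\rho\bigl((w_i)_i\bigr)=\prod_i\rho_i(w_i)$. This is a homomorphism to $\Pbar$, since the supports are compact, disjoint and locally finite.

Suppose that $\rho(x_I)\,r=g_1^2\cdots g_k^2$. For all large $i\in I$, the elements $g_1,\dots,g_k$ lie in $\Gamma_i$, and $Q_i(\rho(x_I)\,r)=x_i$ by Theorem \ref{thm:reading}(ii). By Theorem \ref{thm:reading}(i),
\[x_i=c\cdot Q_i(g_1)^2\cdots Q_i(g_k)^2,\]
where $c$ is a product of at most $12k$ conjugates of the letters $\sigma^{\pm1},\tau^{\pm1}$. A conjugate of a letter is a commutator times that letter, and a conjugate of a square is a square. So $x_i$ is the product of at most $37k$ squares and a word $w$ of length at most $12k$.

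Since $x_i\in[F,F]$, the word $w$ is itself a product of squares. There are only finitely many possible $w$. Hence the number of squares needed to write $x_i$ is bounded in terms of $k$ for all large $i\in I$. This contradicts the choice of the $x_i$.
\end{proof}

\subsection*{Standard windows.} Let $e$ be a non-isolated end. Choose disjoint separating curves $c_1,c_2,\dots$ that bound a nested neighborhood basis of $e$, in such a way that the region $A_i$ between $c_i$ and $c_{i+1}$ has at least eight ends. Divide the ends of $A_i$ into four clopen sets with at least two points each. By (S\ref{classification}), the interior of $A_i$ contains a sphere with six holes $Y_i^+$, bounded by a parallel copy of $c_i$, a parallel copy of $c_{i+1}$, and four separating curves that cut off these four sets.

Let $Y_i\subset Y_i^+$ be a sphere with five holes whose boundary includes the copy of $c_i$ and three of the four separating curves. The complement of $Y_i$ has five components: the \emph{outer side}, which contains $c_i$; the \emph{inner side}, which contains $e$; and three \emph{pockets}. After we discard the first pair, the $Y_i\subset Y_i^+$ are windows, and the $Y_i^+$ are disjoint and locally finite. We call them \emph{standard windows} at $e$.

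\begin{lem}\label{lem:inner}
Let $g$ be a homeomorphism that fixes an end $e$, and let $Y$ be a connected subsurface with $gY\cap Y=\emptyset$. Suppose that $Y$ and $gY$ both separate $e$ from an end $e'$. Then $gY$ or $g^{-1}Y$ lies in the component of $S\setminus Y$ that contains $e$.
\end{lem}

\begin{proof}
Let $U$ be the component of $S\setminus Y$ that contains $gY$. The set $S\setminus U$ is connected and misses $gY$, so $U$ contains $e$ or $e'$. In the first case we are done. In the second case $Y\subset S\setminus U$ lies in the component of $S\setminus gY$ that contains $e$, and we apply $g^{-1}$.
\end{proof}

\begin{lem}\label{lem:many ends}
Suppose that $S$ has infinitely many ends and that $\Pbar\leq\Gamma\leq\PMap(S)$. Then there is a detecting homomorphism $F^\N\to\Gamma$.
\end{lem}

\begin{proof}
Take standard windows at a non-isolated end. If $g$ fixes every end, then $Y_i$ and $gY_i$ divide the ends into the same five nonempty sets. If they were disjoint, then four of these sets would lie in a single component of $S\setminus gY_i$. So the windows are nondisplaceable by $\Gamma$, and Lemma \ref{lem:criterion} applies with every $\Gamma_i=\Gamma$.
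\end{proof}

\begin{thm}\label{thm:closure}
For every surface $S$ of infinite type and every $d\geq1$, the group $(\Z/2)^\N$ is a direct summand of $H_d\bigl(\Pbar\bigr)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:summand} it suffices to find a detecting homomorphism to $\Pbar$. By Lemma \ref{lem:many ends} we may assume that $S$ has finitely many ends. Then $S$ has an isolated non-planar end $e$, with a handle ray $R$.

Suppose first that $S$ has another end. Consider the windows $Y_i=R[4i,4i+2]$ and $Y_i^+=R[4i,4i+3]$ for $i\geq1$. Suppose that $g$ represents an element of $\Pbar$ and that $gY_i\cap Y_i=\emptyset$. By Lemma \ref{lem:inner}, after possibly inverting $g$, we have $gY_i\subset R[4i+2,\infty)$. Then $g(c_{4i})$ is a cross curve of height at least $4i+2$. This contradicts $\fl_e(g)=0$. So Lemma \ref{lem:criterion} applies.

If $e$ is the only end, then $\Pbar=\Map(S)$ and $\overline{\PMap_c(S\setminus\{*\})}=\Map(S,*)$ by (S\ref{semidirect}). The previous case gives a detecting homomorphism to $\Map(S,*)$. By (S\ref{birman}), its composition with the forgetful map is detecting.
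\end{proof}

\begin{thm}\label{thm:pure}
Suppose that $S$ has infinite type, and that it has either infinitely many ends or at most one non-planar end. Then $(\Z/2)^\N$ is a direct summand of $H_d\bigl(\PMap(S)\bigr)$ for every $d\geq1$.
\end{thm}

\begin{proof}
In the first case, apply Lemmas \ref{lem:many ends} and \ref{lem:summand}. In the second case, apply (S\ref{semidirect}) and Theorem \ref{thm:closure}.
\end{proof}

An abelian group $K$ is \emph{cotorsion} if $\operatorname{Ext}(\mathbb Q,K)=0$. This holds if and only if every system $z_i=n_i(k_i+z_{i+1})$, with $k_i\in K$ and $n_i\in\Z$, has a solution in $K$, see \cite[Theorem 3]{HH} and \cite[Section 5]{CHKP}. The convergence argument below is well known and goes back to Dudley \cite{Dudley}.

\begin{cor}\label{cor:splitting}
If $S$ has infinite type and genus at least three, then $H_1\bigl(\PMap(S)\bigr)\cong\Z^\lambda\oplus K$, where
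\[K=\Pbar\big/\bigl[\PMap(S),\PMap(S)\bigr]\]
is cotorsion. The group $K$ is trivial if $S$ has finitely many ends and at least two of them are non-planar. Otherwise it has $(\Z/2)^\N$ as a direct summand.
\end{cor}

\begin{proof}
The splitting follows from (S\ref{semidirect}). By (S\ref{perfect}) the commutator subgroup contains $\PMap_c(S)$, so it is dense in $\Pbar$. Thus every element of $K$ has representatives arbitrarily close to $1$.

Given a system as above, choose representatives $\gamma_i$ of the $k_i$ one at a time. Take each so close to $1$ that, for every $j$, the elements
\[\bigl(\gamma_j\bigl(\gamma_{j+1}\cdots(\gamma_i)^{n_i}\cdots\bigr)^{n_{j+1}}\bigr)^{n_j},\qquad i>j,\]
form a Cauchy sequence for a complete metric on $\Pbar$. The limits $z_j$ satisfy $z_j=(\gamma_jz_{j+1})^{n_j}$, so $K$ is cotorsion. The last two statements follow from Theorems \ref{thm:finite ends} and \ref{thm:pure}, since $K$ contains all the torsion of $H_1\bigl(\PMap(S)\bigr)$.
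\end{proof}

\section{A criterion for surfaces with countably many ends}

\begin{thm}\label{thm:countable ends}
Let $S$ be a surface of finite genus whose space of ends $E$ is countably infinite, with exactly $n$ points of maximal Cantor--Bendixson rank $\alpha$.
\begin{enumerate}[(i)]
\item If $\alpha$ is a successor ordinal and $n\geq2$, then $H_1\bigl(\Map(S)\bigr)$ is countable.
\item Otherwise $(\Z/2)^\N$ is a direct summand of $H_d\bigl(\Map(S)\bigr)$ for every $d\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Call the ends of rank $\alpha$ \emph{top ends}. For a subset $U$ of $S$ with compact boundary, let $E_U$ be the set of ends that lie in $U$.

(i) Let $\alpha=\beta+1$. By (S\ref{classification}), the top ends have disjoint planar rays of rank $\beta$. Each ray $R$ has a shift: the complement of $R$ contains a top end, so adding a block to it does not change its homeomorphism type. The classes that fix every top end and have flux zero there form a subgroup of countable index in $\Map(S)$. By Lemma \ref{lem:fragment} and Theorem \ref{thm:sparse}, each of them is homologous to a class supported in some $\Sigma_m$. So it suffices to show that, for fixed $m$, the classes supported in $\Sigma_m$ have countable image in $H_1\bigl(\Map(S)\bigr)$.

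Let $D\subset\Sigma_m$ be a planar subsurface with one boundary curve that contains all the ends of $\Sigma_m$. There are only countably many isotopy classes of curves in $\Sigma_m$, so the stabilizer of $\partial D$ has countable index in the mapping class group of $\Sigma_m$. Each element of this stabilizer is the product of a class supported in $D$ and one of the countably many compactly supported classes.

The set $E_D$ has maximal rank $\beta$, attained at some finite number $k$ of points. By (S\ref{classification}), a homeomorphism of $S$ carries $D$ into $R[0,k]$, for any one of the rays $R$. So every homeomorphism supported in $D$ is conjugate to a sparse one, and it is a commutator by Theorem \ref{thm:sparse}. This proves (i).

(ii) By Lemma \ref{lem:summand} it suffices to find a detecting homomorphism to $\Map(S)$. Let $e$ be a top end.

Suppose first that $n=1$. Choose a point $*\in S$, and take standard windows at $e$ in $S\setminus\{*\}$, with $*$ on every outer side. Let $O_i$ be the outer side of $Y_i$. The set $E_{O_i}$ is compact and contains no top end. So there is an ordinal $\beta_i<\alpha$ such that $E_{O_i}$ has only finitely many points of rank at least $\beta_i$. The set $E_{O_i}$ is determined by $c_i$, and $e$ is a limit of ends of rank $\beta_i$. Hence we can choose $c_{i+1}$ and $Y_i$ so that the pockets of $Y_i$ contain an end of rank $\beta_i$.

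Suppose that an element $g$ of $\Map(S,*)$ displaces $Y_i$. By Lemma \ref{lem:inner} with $e'=*$, we may assume that $gY_i$ lies on the inner side of $Y_i$. Then $gO_i$ contains $O_i$ and the pockets. So it has more ends of rank at least $\beta_i$ than $O_i$ has, which is impossible. Lemma \ref{lem:criterion} now gives a detecting homomorphism to $\Map(S,*)$, and (S\ref{birman}) gives one to $\Map(S)$.

Now suppose that $n\geq2$ and that $\alpha$ is a limit ordinal. Let $\Gamma$ be the stabilizer of $e$ in $\Map(S)$. It has finite index, and we fix homeomorphisms $s_1=1,s_2,\dots,s_k$ that represent its left cosets. Choose a neighborhood $D$ of $e$, bounded by one curve, that contains no other top end and is disjoint from $s_j^{-1}(D)$ for all $j\geq2$.

For $\beta<\alpha$, let $\Gamma(\beta)$ be the subgroup of those $g\in\Gamma$ for which $gE_D\,\triangle\,E_D$ has no point of rank at least $\beta$. For every $g\in\Gamma$ this symmetric difference is compact and contains no top end. Since $\alpha$ is a limit, $\Gamma$ is the increasing union of the $\Gamma(\beta)$.

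Choose standard windows at $e$ inside $D$, together with ordinals $\beta_i$ increasing to $\alpha$, as follows. Given $c_i$, and hence the ends of the outer side $O_i$, take $\beta_i$ larger than the rank of every point of $E_D\cap E_{O_i}$. Then arrange that the pockets of $Y_i$ contain an end of rank $\beta_i$. The sets $E_{O_i}$ and $E\setminus E_D$ have the same points of rank at least $\beta_i$. So every $g\in\Gamma(\beta_i)$ preserves the set of these points.

Suppose that such a $g$ displaces $Y_i$. The other top ends lie in both $O_i$ and $gO_i$, so by Lemma \ref{lem:inner} we may assume that $gY_i$ lies on the inner side of $Y_i$. Then $gO_i$ contains the pockets, and hence an end of rank $\beta_i$ that is not in $O_i$. This is a contradiction. So Lemma \ref{lem:criterion} applies with $\Gamma_i=\Gamma(\beta_i)$, and gives a homomorphism $\rho$ whose values are supported in $D$.

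Let $g=\rho(x_I)$. Since $g$ fixes every end, it fixes every coset $s_j\Gamma$. So the transfer $H_1\bigl(\Map(S);\Ftwo\bigr)\to H_1(\Gamma;\Ftwo)$ sends $[g]$ to $[gr]$, where $r=\prod_{j\geq2}s_j^{-1}gs_j$. The element $r$ is supported outside $D$, and so it preserves every $Y_i$. If $I$ is infinite, then $[gr]\neq0$ by Lemma \ref{lem:criterion}, and therefore $[g]\neq0$. Thus $\rho$ is detecting as a homomorphism to $\Map(S)$.
\end{proof}

\end{document}
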